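\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K_{s,p}}
\newcommand{\cF}{\mathcal F_{s,p}}

\title[Uniqueness of ground states with nonlinear potentials]{Uniqueness of ground states for aggregation-diffusion models with nonlinear potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Aggregation-diffusion equations, nonlinear Riesz potential, HLS inequalities, uniqueness}

\begin{document}

\begin{abstract}
Bozzola and Mainini related the ground states of an aggregation-diffusion model driven by the nonlinear $(s,p)$ Riesz potential to the optimizers of a Hardy-Littlewood-Sobolev type inequality. They proved that optimizers exist and left their uniqueness open. We show that the optimizer is unique up to translations, dilations and constant factors, in every dimension and for all admissible values of $s$, $p$ and of the diffusion exponent $m$. This determines all minimizers of the free energy. We also show that every radially nonincreasing stationary state is an optimizer, except possibly for $m$ in an explicit interval, which occurs only if $p>2$ and $s<2$.
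\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\ge1$, $1<p<\infty$ and $0<sp<N$. We study equilibria of the equation
\begin{equation}\label{evolution}
\partial_t\rho=\Delta\rho^m-\chi\,\mathrm{div}\big(\rho\,\nabla\cK(\rho)\big),\qquad \cK(\rho):=K_{s/2}\ast(K_{s/2}\ast\rho)^{p'-1},
\end{equation}
where $m>1$, $\chi>0$, $p'=p/(p-1)$, and $K_{s/2}(x)=c_{N,s/2}|x|^{s-N}$ is the kernel of $(-\Delta)^{-s/2}$. The model was proposed by Bozzola and Mainini \cite{BM}, who treat the Cauchy problem in \cite{BM2}. Its free energy
\[
\cF(\rho)=\frac1{m-1}\int_{\R^N}\rho^m-\chi\,\mathcal I(\rho),\qquad \mathcal I(\rho):=\frac1{p'}\int_{\R^N}(K_{s/2}\ast\rho)^{p'},
\]
is considered on the set $\mathcal Y_M$ of densities $\rho\in L^1_+(\R^N)\cap L^m(\R^N)$ with mass $M$ and barycenter at the origin. The two terms scale alike under the dilations $\rho^\lambda(x)=\lambda^N\rho(\lambda x)$ exactly when $m$ equals
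\[
m_c:=p'\Big(1-\frac sN\Big).
\]
Diffusion dominates for $m>m_c$, and aggregation dominates for $m<m_c$.

For $p=2$ the potential is the convolution $K_s\ast\rho$, and several approaches to the uniqueness of radial stationary states are available. Calvez, Carrillo and Hoffmann \cite{CCH} cover $m\ge m_c$ by a transport inequality. Delgadino, Yan and Yao \cite{DYY} cover $m\ge2$, for general attractive kernels, by finding a curve along which the energy is convex. Chan, Gonz\'alez, Huang, Mainini and Volzone \cite{CGHMV} cover $0<s<1$ through a scalar equation for the fractional Laplacian. See also \cite{CLLS}, which contains a stability estimate.

For $p\neq2$ the energy is no longer a sum over pairs of particles, and the scalar equation becomes a fractional Hamiltonian system with a free boundary. Uniqueness in this case is the first open problem listed in \cite{BM}. The closest result we know of is due to Lu \cite{Lu}. It gives uniqueness for the classical Hardy-Littlewood-Sobolev (HLS) inequality with arbitrary exponents, which is an endpoint of the family considered here, provided $s\ge2$. That restriction comes from a total positivity property of the radial Riesz kernel, which fails for $s<2$.

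\section{Main results}

\subsection{Uniqueness of HLS optimizers}
Throughout the paper we assume
\begin{equation}\label{standing}
1<p<\infty,\qquad 0<sp<N,\qquad m>(p_s^*)',\qquad\mbox{where }\ p_s^*:=\frac{Np}{N-sp}.
\end{equation}
With $\vartheta:=1-m'/p_s^*\in(0,1)$, the HLS type inequality of \cite{BM} is
\begin{equation}\label{HLS}
\|K_{s/2}\ast\rho\|_{p'}\le H\,\|\rho\|_1^{\vartheta}\,\|\rho\|_m^{1-\vartheta},\qquad \rho\in L^1_+(\R^N)\cap L^m(\R^N),
\end{equation}
where $H$ is the best constant. We call \emph{equilibrium} any nonzero, bounded, radially nonincreasing $\rho\in L^1_+(\R^N)$ such that
\begin{equation}\label{EL}
\rho^{m-1}=\mathcal A\,\big(\cK(\rho)-\mathcal C\big)_+\quad\mbox{in }\R^N,\qquad\mbox{for some }\mathcal A,\mathcal C>0.
\end{equation}
Both optimizers and equilibria are preserved by the \emph{scalings} $\rho\mapsto c\,\rho(\lambda\,\cdot)$, with $c,\lambda>0$.

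We use the following facts from \cite[Theorem 2.1]{BM}.
\begin{itemize}
\item Optimizers of \eqref{HLS} exist, and each of them is a translate of an equilibrium.
\item If $m>m_c$, minimizers of $\cF$ over $\mathcal Y_M$ are optimizers. Each optimizer $\rho\in\mathcal Y_M$ has exactly one dilation $\rho^\lambda$ which is a minimizer.
\item If $m=m_c$, minimizers exist for a single value $M_c$ of the mass, and they are the optimizers in $\mathcal Y_{M_c}$.
\end{itemize}
Our main theorem adds uniqueness in the whole range of that result.

\begin{theorem}\label{main1}
Assume \eqref{standing}. There is an equilibrium $\rho_*$ such that the optimizers of \eqref{HLS} are exactly the functions
\[
c\,\rho_*\big(\lambda(\,\cdot-x_0)\big),\qquad c,\lambda>0,\quad x_0\in\R^N.
\]
If $m>m_c$, then $\cF$ has exactly one minimizer over $\mathcal Y_M$ for every $M>0$. If $m=m_c$, the minimizers over $\mathcal Y_{M_c}$ are the mass invariant dilations of a single density.
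\end{theorem}

\subsection{Radial stationary states}
As in \cite{BM}, the radially nonincreasing stationary states of \eqref{evolution} are understood as the equilibria with $\mathcal A=\chi/m'$. A priori they need not be optimizers.

\begin{theorem}\label{main2}
Assume \eqref{standing} and at least one of the conditions
\[
p\le2,\qquad s\ge2,\qquad m\le m_c,\qquad m>2-\frac{2s}N.
\]
Then every equilibrium is a scaling of $\rho_*$. In particular, if $m\neq m_c$ there is exactly one radially nonincreasing stationary state of each mass. If $m=m_c$, such states exist only for the mass $M_c$, and they are dilations of each other.
\end{theorem}

Most of our arguments slide the dilations of one equilibrium against another one, in the spirit of \cite{BN}. What has to be found is an order that is preserved both by the Riesz potential and by the two nonlinearities. For $s\ge2$ it is monotonicity of the quotient, thanks to the total positivity used in \cite{Lu,XZZ}. For $s<2$ we compare integrals over balls. We propagate this order by gluing the inner part of one function to the outer part of the other, and testing the sharp inequality \eqref{HLS} with the result. This settles $m\le m_c$ (Section \ref{sec:sliding}).

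For $m>\max\{m_c,2-2s/N\}$ we prove that $\cF$ is convex along a modification of the curve of \cite{DYY} (Section \ref{sec:convex}). The remaining parameters are
\begin{equation}\label{window}
s<2,\qquad p>2,\qquad m_c<m\le2-\frac{2s}N.
\end{equation}
There we slide an optimizer against itself. This yields a shape property which implies nondegeneracy, and we conclude by a continuation argument of the kind used in \cite{FL} (Section \ref{sec:window}). The linear step relies on an order defined by averages over balls, which Ma \cite{Ma} used for the Choquard equation.

Two questions are not answered here. In the range \eqref{window} we prove that the optimizer is unique, but we do not exclude equilibria that are not optimizers. We also do not address the radial symmetry of arbitrary stationary states.

\section{Preliminaries}

\subsection{Notation}
We set
\[
K:=K_{s/2},\qquad a:=\frac sN,\qquad q:=\frac1{m-1},\qquad r:=p'-1,\qquad D:=\frac1N\,x\cdot\nabla .
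\]
Then
\begin{equation}\label{exponents}
r(1-a)-a=m_c-1>0,\qquad\mbox{and}\qquad m\le m_c\iff\vartheta\le a .
\end{equation}
The homogeneity of $K$ gives
\begin{equation}\label{commute}
K\ast(Dg)=(D-a)(K\ast g).
\end{equation}
Radial functions are identified with their profiles. The ball $B_R$ is centered at the origin, and $\delta_R$ is the uniform probability measure on $\partial B_R$. We denote by $\mathcal D$ the set of nonzero, nonnegative, radially nonincreasing functions that are bounded by a multiple of $(1+|x|)^{-\gamma}$ for some $\gamma>s$. Integrals with no domain and no measure are Lebesgue integrals over $\R^N$.

\subsection{Riesz potentials of radial functions}
We use the classical Schauder estimates for Riesz potentials (see \cite[Chapter V]{Stein} and \cite{Sil}). If $g$ obeys the bound in the definition of $\mathcal D$, then $K\ast g$ is locally H\"older continuous and vanishes at infinity. If in addition $g\in C^\alpha_{\rm loc}(\Omega)$, then $K\ast g\in C^{\alpha'}_{\rm loc}(\Omega)$ for all $\alpha'<\alpha+s$, with the corresponding estimates.

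Let $k(R,S)=k(S,R)$ be the value of $K\ast\delta_S$ on $\partial B_R$. For $0\le R<S$ one has the classical formula
\begin{equation}\label{series}
k(R,S)=K(S)\ {}_2F_1\Big(1-\frac s2,\frac{N-s}2;\frac N2;\frac{R^2}{S^2}\Big).
\end{equation}

\begin{lemma}\label{lm:kernel}
{\rm(i)} If $s<2$, then $k(\cdot,S)$ is increasing on $[0,S)$. Hence the potential of a nonnegative radial measure supported outside $B_S$ is radially nondecreasing in $B_S$.

{\rm(ii)} If $s\ge2$, and $g_1,g_2\in\mathcal D$ satisfy $g_1(S)g_2(S')\ge g_1(S')g_2(S)$ for all $S<S'$, then $(K\ast g_1)/(K\ast g_2)$ is radially nonincreasing.
\end{lemma}

\begin{proof}
For $s<2$ the series \eqref{series} has positive coefficients, which gives (i). Euler's integral turns \eqref{series} into the factorization (see \cite{Rubin})
\[
k(R,S)=c\,(RS)^{2-N}\int_0^\infty\kappa(R^2-t)\,\kappa(S^2-t)\,t^{\frac{N-s}2-1}\,dt,\qquad\kappa(t):=t^{\frac s2-1}1_{\{t>0\}}.
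\]
For $s\ge2$ the function $\kappa$ is log-concave. By the Cauchy-Binet formula,
\[
k(R,S)\,k(R',S')\ge k(R,S')\,k(R',S)\qquad\mbox{for }R<R',\ S<S',
\]
see \cite{Karlin} and \cite[Proposition 2.2]{Lu}. Multiplying the difference of the two sides by $g_1(S)g_2(S')-g_1(S')g_2(S)$ and integrating over $S<S'$ gives (ii).
\end{proof}

\begin{lemma}\label{lm:decreasing}
Let $g=\int_0^\infty1_{B_S}\,d\nu(S)\in\mathcal D$. Then, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{hopf}
-(K\ast g)'(R)\ge c(N,s)\,R\int_0^\infty|B_S|\,(R^2+S^2)^{\frac{s-N-2}2}\,d\nu(S).
\end{equation}
If $g$ is integrable, we also have
\begin{equation}\label{massbound}
a\,K\ast g\le\|g\|_1\,K\qquad\mbox{in }\R^N.
\end{equation}
\end{lemma}

\begin{proof}
By the divergence theorem,
\[
-\big(e^{-t|\cdot|^2}\ast1_{B_S}\big)'(R)=e^{-t(R^2+S^2)}\int_{\partial B_S}\frac{y_1}S\sinh(2tRy_1)\,d\mathcal H^{N-1}\ge2tR\,e^{-t(R^2+S^2)}|B_S|.
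\]
Since $K(x)=c\int_0^\infty e^{-t|x|^2}t^{(N-s)/2-1}dt$, we get \eqref{hopf}. In particular $K\ast g$ and $K\ast1_{B_R}$ are radially decreasing, so that
\[
(K\ast g)(R)\le\fint_{B_R}K\ast g\le\|g\|_1\fint_{B_R}K=\frac1a\,\|g\|_1K(R).\qedhere
\]
\end{proof}

\subsection{Basics on equilibria}
\begin{lemma}\label{lm:basic}
Let $\rho$ be an equilibrium and $u=\cK(\rho)$. Then $\rho$ is continuous and $\{\rho>0\}$ is a ball $B_{R_0}$. In $B_{R_0}$ the functions $\rho$ and $u$ are smooth, and $-u'(R)\ge cR$ for some $c>0$. Moreover,
\begin{equation}\label{pohozaev}
\mathcal C\,\|\rho\|_1=\vartheta\int\rho\,u .
\end{equation}
\end{lemma}

\begin{proof}
The function $K\ast\rho$ is bounded and positive. By \eqref{massbound} and \eqref{exponents} we have $(K\ast\rho)^r\in\mathcal D$. Thus $u$ is continuous, vanishes at infinity and obeys \eqref{hopf}. Smoothness in $B_{R_0}=\{u>\mathcal C\}$ follows by iterating the Schauder estimates.

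Let $\mathcal J(g)=\int\big(\mathcal Cg+g^m/(m\mathcal A)\big)$ and $\rho_\lambda=\rho(\lambda\,\cdot)$ with $\lambda>1$. The functionals $\mathcal I$ and $\mathcal J$ are convex. As $\lambda\to1$, their derivatives at $\rho_\lambda$ converge to $u$ uniformly in $B_{R_0}$. Since $\|\rho_\lambda-\rho\|_1=(1-\lambda^{-N})\|\rho\|_1$, both $\mathcal I(\rho_\lambda)-\mathcal I(\rho)$ and $\mathcal J(\rho_\lambda)-\mathcal J(\rho)$ equal $\int u(\rho_\lambda-\rho)+o(\lambda-1)$. On the other hand $\mathcal I(\rho_\lambda)=\lambda^{-N-sp'}\mathcal I(\rho)$ and $\mathcal J(\rho_\lambda)=\lambda^{-N}\mathcal J(\rho)$. Hence
\[
\Big(\frac1{p'}+a\Big)\int\rho u=\mathcal J(\rho)=\frac{\mathcal C}{m'}\|\rho\|_1+\frac1m\int\rho u,
\]
which is \eqref{pohozaev}.
\end{proof}

After multiplication by a constant, any equilibrium solves
\begin{equation}\label{normalized}
\rho=(u-1)_+^q,\qquad u=K\ast f,\qquad f=c\,v^r,\qquad v=K\ast\rho,
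\end{equation}
for some $c>0$. We then call it \emph{normalized}. This form is preserved when $\rho$ and $u$ are replaced by $\rho(\lambda\,\cdot)$ and $u(\lambda\,\cdot)$. For a normalized equilibrium we define, in $B_{R_0}$,
\begin{equation}\label{logder}
\phi:=-\frac{D\rho}\rho,\qquad\eta:=-\frac{Du}u,\qquad W:=(m-1)\Big(1-\frac1u\Big),\qquad\mbox{so that }\ \eta=W\phi .
\end{equation}

We say that $E$ is a \emph{gauge} on $(0,R_0)$ if $E(R)/R^2$ extends to a positive continuous function on $[0,R_0)$ that diverges at $R_0$. By Lemma \ref{lm:basic}, $\phi$ is a gauge.

\begin{lemma}[Sliding]\label{lm:sliding}
Let $E_i$ be a gauge on $(0,R_i)$, for $i=1,2$, and let
\[
\Lambda:=\big\{\lambda\ge R_1/R_2:\ E_1(\lambda R)\ge E_2(R)\mbox{ for all }0<R<R_1/\lambda\big\}.
\]
Then $\Lambda$ is closed and contains all large $\lambda$. A number $\lambda>R_1/R_2$ is an interior point of $\Lambda$ if $E_1(\lambda R)/E_2(R)>1$ for all $0\le R<R_1/\lambda$, the value at $R=0$ being the limit.
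\end{lemma}

\begin{proof}
Closedness is clear. The function $(\lambda,T)\mapsto E_2(T/\lambda)/E_1(T)$ extends continuously to $(R_1/R_2,\infty)\times[0,R_1]$. It vanishes for $T=R_1$, and it tends to $0$ uniformly as $\lambda\to\infty$. The other two claims follow.
\end{proof}

\section{Comparison with dilations}\label{sec:sliding}

In this section $R_i$ is the radius of the support of $\rho_i$.

\subsection{The case $s\ge2$}
\begin{proposition}\label{prop:large-s}
If $s\ge2$, any two equilibria are scalings of each other.
\end{proposition}

\begin{proof}
Let $\rho_1,\rho_2$ be normalized and labeled so that $u_1(0)\le u_2(0)$. Dilate them so that $\eta_i(R)/R^2\to1$ as $R\to0$. Let $\Lambda$ be the set of Lemma \ref{lm:sliding} for the gauges $\phi_1,\phi_2$.

If $\lambda\in\Lambda$, then $\rho_1(\lambda\,\cdot)$ vanishes outside $B_{R_2}$, and $\rho_1(\lambda\,\cdot)/\rho_2$ is nonincreasing in $B_{R_2}$. By two applications of Lemma \ref{lm:kernel}(ii), $u_1(\lambda\,\cdot)/u_2$ is nonincreasing. Thus $\eta_1(\lambda R)\ge\eta_2(R)$ for $R<R_1/\lambda$, and letting $R\to0$ gives $\lambda\ge1$.

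Suppose in addition that $\lambda>1$ or $u_1(0)<u_2(0)$. Then $u_1(\lambda R)<u_2(R)$ for all $R>0$. It follows that $\lambda>R_1/R_2$ and that
\[
\frac{\phi_1(\lambda R)}{\phi_2(R)}=\frac{\eta_1(\lambda R)}{\eta_2(R)}\,\frac{W_2(R)}{W_1(\lambda R)}>1\qquad\mbox{for }0\le R<R_1/\lambda .
\]
So $\lambda$ is an interior point of $\Lambda$. This cannot happen for $\lambda=\min\Lambda$. Therefore $\min\Lambda=1$ and $u_1(0)=u_2(0)$, whence $u_1\le u_2$. We may now exchange the labels, and we obtain $u_1=u_2$.
\end{proof}

\subsection{A gluing lemma for $s<2$}
Let $\Phi\in C^1([0,\infty))$ be convex and strictly increasing, with $\Phi(0)=0$. For continuous $g_1,g_2\in\mathcal D$, define $\sigma(R)>0$ by
\[
\int_{B_R}\Phi\big(\sigma(R)\,g_2\big)=\int_{B_R}\Phi(g_1).
\]
We write $g_1\succeq_\Phi g_2$ if $\sigma$ is nonincreasing. The function $\sigma$ is $C^1$, and $\sigma'(R)$ has the sign of $g_1(R)-\sigma(R)g_2(R)$. Hence $g_1\succeq_\Phi g_2$ if and only if, for every $R>0$ with $g_1(R)>0$,
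\begin{equation}\label{order}
g_2(R)>0\qquad\mbox{and}\qquad\int_{B_R}\Phi\Big(\frac{g_1(R)}{g_2(R)}\,g_2\Big)\le\int_{B_R}\Phi(g_1).
\end{equation}
For $\Phi(t)=t^\gamma$ we write $\succeq_\gamma$. This relation is not affected by positive constant factors. Since $rp=p'$, the relation $v_1\succeq_{p'}v_2$ is equivalent to $v_1^r\succeq_pv_2^r$.

\begin{lemma}[Gluing]\label{lm:gluing}
Let $s<2$, $g_1\succeq_\Phi g_2$ and $R>0$. Set
\[
\sigma=\sigma(R),\qquad\hat g:=\sigma g_2\,1_{B_R}+g_1\,1_{B_R^c},\qquad d:=\int(\hat g-g_1).
\]
Then $\hat g\le\sigma g_2$ and $d\ge0$. The function $w:=K\ast(\sigma g_2-\hat g)$ is nonnegative and nondecreasing on $[0,R]$, and
\begin{align}
K\ast\hat g&\ge K\ast g_1+d\,K&&\mbox{in }B_R^c,\label{outside}\\
K\ast\hat g&\ge\frac{(K\ast\hat g)(R)}{(K\ast g_2)(R)}\,K\ast g_2&&\mbox{in }B_R.\label{inside}
\end{align}
\end{lemma}

\begin{proof}
For $T\ge R$ we have $g_1(T)\le\sigma(T)g_2(T)\le\sigma g_2(T)$. So $\sigma g_2-\hat g$ is nonnegative and vanishes in $B_R$, and Lemma \ref{lm:kernel}(i) gives the claim on $w$. Consequently $(K\ast\hat g)/(K\ast g_2)=\sigma-w/(K\ast g_2)$ is nonincreasing on $[0,R]$, which gives \eqref{inside}.

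For $T\le R$ we have $\sigma(T)\ge\sigma$, and therefore
\begin{equation}\label{annuli}
\int_{B_R\setminus B_T}\big(\Phi(\sigma g_2)-\Phi(g_1)\big)\ge0 .
\end{equation}
The function $\ell:=\int_0^1\Phi'((1-t)g_1+t\sigma g_2)\,dt$ is nonincreasing. It is positive on $\{g_2>0\}$, and outside this set $g_1=g_2=0$. Let $\psi\ge0$ be bounded and radially nondecreasing in $B_R$. Then $\psi/\ell$ is nondecreasing, so \eqref{annuli} and the layer cake formula give
\begin{equation}\label{layer}
\int_{B_R}(\sigma g_2-g_1)\,\psi=\int_{B_R\cap\{g_2>0\}}\big(\Phi(\sigma g_2)-\Phi(g_1)\big)\,\frac\psi\ell\ge0 .
\end{equation}
The choice $\psi=1$ yields $d\ge0$. The choice $\psi=k(\cdot,S)-K(S)$, with $S>R$, yields \eqref{outside} on $\partial B_S$. The case $S=R$ follows by continuity.
\end{proof}

\subsection{The aggregation dominated and fair competition regimes}
Gluing increases the mass by $d$, which costs a factor $1+\vartheta d/M$ in \eqref{HLS}. By \eqref{outside} and \eqref{massbound}, it also gains a factor $1+ad/M$ in the potential. The gain covers the cost precisely when $m\le m_c$.

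\begin{proposition}\label{prop:small-m}
If $s<2$ and $m\le m_c$, any two equilibria are scalings of each other.
\end{proposition}

\begin{proof}
It suffices to compare an equilibrium $\rho_1$ which is an optimizer with an arbitrary equilibrium $\rho_2$. Assume $\|\rho_i\|_m=1$ and set
\[
M_i=\|\rho_i\|_1,\quad v_i=K\ast\rho_i,\quad b_i=\|v_i\|_{p'},\quad f_i=(v_i/b_i)^r,\quad C_i=\frac{\vartheta b_i}{M_i},\quad U_i=K\ast f_i-C_i .
\]
Then $\|f_i\|_p=1$. By \eqref{EL} and \eqref{pohozaev} we have $(U_i)_+=(1-\vartheta)\,b_i\,\rho_i^{m-1}$. Since $\rho_1$ is an optimizer, every $\rho\in L^1_+(\R^N)$ with $\|\rho\|_m=1$ satisfies
\begin{equation}\label{opt1}
\|K\ast\rho\|_{p'}\le b_1\big(\|\rho\|_1/M_1\big)^\vartheta\le b_1+C_1\big(\|\rho\|_1-M_1\big).
\end{equation}
If $\|f\|_p=1$, this gives $\int\rho\,(K\ast f-C_1)\le(1-\vartheta)b_1$ for all such $\rho$. By duality,
\begin{equation}\label{opt2}
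\|(K\ast f-C_1)_+\|_{m'}\le\|(U_1)_+\|_{m'}\qquad\mbox{whenever }\|f\|_p=1 .
\end{equation}

The functions
\[
E_i(R):=\fint_{B_R}\Big(\frac{\rho_i}{\rho_i(R)}\Big)^m-1=\fint_{B_R}\Big(\frac{U_i}{U_i(R)}\Big)^{m'}-1
\]
are gauges. Let $\Lambda$ be the corresponding set in Lemma \ref{lm:sliding}. Replacing $\rho_1$ by $\lambda^{N/m}\rho_1(\lambda\,\cdot)$, we may assume $\min\Lambda=1$. By \eqref{order} we then have $\rho_1\succeq_m\rho_2$. Suppose, by contradiction, that $\rho_1\ne\rho_2$.

\medskip\noindent{\bf Step 1: $C_2<C_1$.}
Apply \eqref{layer} to $\rho_1,\rho_2$ with $R=R_2$ and $\psi=1$, noting that $\sigma=1$. The function $1/\ell$ is strictly increasing, and \eqref{annuli} is strict for $T$ in some interval. Thus $M_1<M_2$. By \eqref{opt1}, $C_2\le C_1(M_1/M_2)^{1-\vartheta}<C_1$.

\medskip\noindent{\bf Step 2: $f_1\succeq_pf_2$.}
Fix $R>0$, and let $\hat\rho$ and $d$ be given by Lemma \ref{lm:gluing} for $\rho_1\succeq_m\rho_2$. Then $\|\hat\rho\|_m=1$. Set
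\[
\tilde v:=\frac{K\ast\hat\rho}{1+ad/M_1}.
\]
Since $\vartheta\le a$, \eqref{opt1} gives $\|\tilde v\|_{p'}\le\|v_1\|_{p'}$. By \eqref{outside} and \eqref{massbound} we have $\tilde v\ge v_1$ in $B_R^c$. Together with \eqref{inside}, this implies
\[
\int_{B_R}\Big(\frac{v_1(R)}{v_2(R)}\,v_2\Big)^{p'}\le\int_{B_R}\tilde v^{p'}\le\int_{B_R}v_1^{p'} .
\]
So $v_1\succeq_{p'}v_2$, that is, $f_1\succeq_pf_2$.

\medskip\noindent{\bf Step 3: the order is strict.}
Fix $0<R\le R_1$, and let $\sigma$, $\hat f$, $w$ be given by Lemma \ref{lm:gluing} for $f_1\succeq_pf_2$. We have $\|\hat f\|_p=1$ and $\sigma\ge\sigma(\infty)=1$. By \eqref{massbound}, H\"older's inequality and $\vartheta\le a$,
\[
w(R)\ge w(0)=\int(\sigma f_2-\hat f)K\ge\frac a{M_2}\int(\sigma f_2-\hat f)\,v_2\ge\frac{a\,b_2}{M_2}(\sigma-1)\ge(\sigma-1)\,C_2 .
\]
Let $\hat U:=K\ast\hat f-C_1=\sigma U_2-(w+C_1-\sigma C_2)$. By \eqref{outside}, $\hat U\ge U_1$ in $B_R^c$. Hence
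\begin{equation}\label{gap}
\sigma\,U_2(R)\ge U_1(R)+C_1-C_2 .
\end{equation}
Taking $R=R_1$ we find $R_1<R_2$.

Now let $R<R_1$ and $\varepsilon:=(C_1-C_2)/U_1(0)>0$. Since $w$ is nondecreasing, we have $\hat U\ge U_1(R)+\sigma\,(U_2-U_2(R))$ in $B_R$. By \eqref{gap},
\[
\frac{\hat U}{U_1(R)}\ge1+(1+\varepsilon)\Big(\frac{U_2}{U_2(R)}-1\Big)\qquad\mbox{in }B_R .
\]
On the other hand, \eqref{opt2} and the inequality $\hat U\ge U_1$ in $B_R^c$ give $\int_{B_R}\hat U^{m'}\le\int_{B_R}U_1^{m'}$. By convexity of $t\mapsto t^{m'}$ we conclude that $E_1\ge(1+\varepsilon)E_2$ on $(0,R_1)$. By Lemma \ref{lm:sliding}, $1$ is an interior point of $\Lambda$, a contradiction.
\end{proof}

\section{Convexity of the energy functional}\label{sec:convex}

In this section $s<2$, and
\[
\beta:=\max\{m_c,\,2-2a\}-1=\begin{cases}m_c-1&\mbox{if }p\le2,\\ 1-2a&\mbox{if }p>2.\end{cases}
\]

\subsection{The interpolation curve}
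We recall the height function of \cite{DYY}. Let $\rho$ be a bounded, compactly supported, radially nonincreasing density of mass $M$. For $\mu\in(0,M)$ define $h(\mu)$ by $\int\min\{\rho,h(\mu)\}=\mu$. Then $y:=h'=1/|\{\rho>h\}|$ is nondecreasing, integrable and bounded away from zero. Conversely, every such $y$ comes from such a density. With $e_R:=1_{B_R}/|B_R|$ and $|B_{R(\mu)}|=1/y(\mu)$, the layer cake formula reads
\begin{equation}\label{height}
\rho=\int_0^Me_{R(\mu)}\,d\mu,\qquad\int\rho^m=m\int_0^Mh^{m-1}d\mu,\qquad\|\rho\|_\infty=\int_0^My\,d\mu .
\end{equation}
In particular, for two densities of mass $M$,
\begin{equation}\label{L1}
\|\rho-\tilde\rho\|_1\le2\int_0^M\frac{|y-\tilde y|}{\max\{y,\tilde y\}}\,d\mu .
\end{equation}

Given $\rho_0,\rho_1$ of mass $M$, we define $\rho_t$ for $t\in[0,1]$ by
\begin{equation}\label{curve}
y_t^\beta=(1-t)\,y_0^\beta+t\,y_1^\beta\quad\mbox{if }\beta\le1,\qquad\quad h_t^\beta=(1-t)\,h_0^\beta+t\,h_1^\beta\quad\mbox{if }\beta>1 .
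\end{equation}
The curve of \cite{DYY} corresponds to $\beta=1$. In both cases $y_t$ is nondecreasing; in the second one this holds because a power mean of order $\beta>1$ of positive convex functions is convex. In that case we also have
\[
y_t=(1-t)(h_0/h_t)^{\beta-1}y_0+t\,(h_1/h_t)^{\beta-1}y_1,\qquad c\,\mu\le h_0,h_1\le C\mu .
\]
So in both cases $y_t\ge c>0$ and $|y_t-y_0|\le Ct\,(y_0+y_1)$. By \eqref{height} and \eqref{L1}, the densities $\rho_t$ are uniformly bounded, their supports are uniformly bounded, and
\begin{equation}\label{lipschitz}
\|\rho_t-\rho_0\|_1\le Ct .
\end{equation}

\subsection{Concavity of the $(s,p)$ energy}
For a radial function $g$, let $\bar g(R):=\fint_{B_R}g$ and $g^\flat:=\bar g-g$. Direct computation gives
\[
((D+1)g)^\flat=-Dg,\qquad g_1g_2-g_1^\flat g_2^\flat=\frac1N\,\mathrm{div}(x\,\bar g_1\bar g_2).
\]
Hence, for a radial weight $V$ of class $C^1$,
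\begin{equation}\label{hardy}
\int Vg_1g_2=\int Vg_1^\flat g_2^\flat-\int DV\,\bar g_1\bar g_2,
\end{equation}
provided the integrals converge and $|x|^NV\bar g_1\bar g_2\to0$ at infinity. Below this will always follow from $(N-s)p'>N$.

Let $z_R:=K\ast(e_R-\delta_R)=K\ast((D+1)e_R)$. For radial $g$ we have
\begin{equation}\label{dual}
\int g\,z_R=(K\ast g)^\flat(R).
\end{equation}
We need two sign properties:
\begin{equation}\label{signs}
z_R^\flat\ge0\ \mbox{ a.e.},\qquad R\mapsto|B_R|\,\bar z_R(S)\ \mbox{ is nonnegative and nondecreasing}.
\end{equation}
For the first one, $z_R^\flat(S)=\int z_R\,d(e_S-\delta_S)$ is symmetric in $R$ and $S$. It is nonnegative for $S<R$, because $z_R$ is nonincreasing on $[0,R)$ by Lemmas \ref{lm:kernel}(i) and \ref{lm:decreasing}. For the second one, \eqref{dual} gives $|B_R|\,\bar z_R(S)=\int(g-g(R))_+$ with $g=K\ast e_S$.

\begin{proposition}\label{prop:concave}
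The function $t\mapsto\mathcal I(\rho_t)$ is concave on $[0,1]$.
\end{proposition}

\begin{proof}
{\bf Step 1: reduction to smooth data.}
Approximate $y_0,y_1$ in $L^1(0,M)$ by functions that are smooth on $[0,M]$, have positive derivative and have a common positive lower bound. The corresponding functions $y_t$ converge in $L^1(0,M)$. By \eqref{height} and \eqref{L1}, the densities $\rho_t$ converge in $L^1$ and stay bounded, so $\mathcal I(\rho_t)$ converges by \eqref{HLS}. We may therefore assume that $y_0,y_1$ have these properties.

Then $y_t(\mu)$ is smooth with $\partial_\mu y_t>0$, and $\rho_t(x)$ is Lipschitz and piecewise smooth in $(t,x)$. We drop the index $t$, denote $t$-derivatives by dots, and set
\[
v=K\ast\rho,\qquad f=v^r,\qquad u=K\ast f,\qquad V=r\,v^{r-1}.
\]
These functions are $C^1$ in $(t,x)$. Moreover $v$ is comparable to $(1+|x|)^{s-N}$, and $|\dot v|+|Dv|\le Cv$.

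\medskip\noindent{\bf Step 2: the second derivative.}
Let $\zeta:=\dot y/y$. Let $\xi:=\zeta$ if $\beta\le1$, and $\xi:=\dot h/h$ if $\beta>1$. In both cases \eqref{curve} gives
\[
\ddot y=(1-\beta)(2\xi\zeta-\xi^2)\,y .
\]
In integrals with respect to $\mu\in(0,M)$, functions of the radius are evaluated at $R=R(\mu)$. By \eqref{height} and \eqref{dual},
\[
z:=\dot v=\int\zeta\,z_R\,d\mu,\qquad\frac{d}{dt}\mathcal I(\rho_t)=\int fz=\int\dot y\,|B_R|\,u^\flat\,d\mu .
\]
The derivative of $|B_R|\,u^\flat(R)$ with respect to $|B_R|=1/y$ is $|Du|(R)$, and $\dot u=K\ast(Vz)$. Hence
\begin{equation}\label{second}
\frac{d^2}{dt^2}\mathcal I(\rho_t)=\int Vz^2-\int\zeta^2|Du|\,d\mu+(1-\beta)\int(2\xi\zeta-\xi^2)\,u^\flat\,d\mu .
\end{equation}

\medskip\noindent{\bf Step 3: comparison with dilations.}
Let $Z:=\int z_R\,d\mu$. By \eqref{commute} we have $Z=(D+1-a)v$. We claim that
\begin{equation}\label{CS}
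(z^\flat)^2\le Z^\flat\int\zeta^2z_R^\flat\,d\mu,\qquad\bar z^2\le\bar Z\int(2\xi\zeta-\xi^2)\,\bar z_R\,d\mu .
\end{equation}
The first inequality follows from \eqref{signs} and Cauchy-Schwarz, and so does the second one if $\beta\le1$. Let $\beta>1$ and fix $S$. By \eqref{signs} there is a nonnegative measure $\nu$ on $[0,M]$ with $\bar z_{R(\mu)}(S)/y(\mu)=\nu([\mu,M])$. Since $\partial_\mu(\dot h^2/h)=(2\xi\zeta-\xi^2)y$, the second inequality becomes
\[
\Big(\int\dot h\,d\nu\Big)^2\le\int h\,d\nu\int\frac{\dot h^2}h\,d\nu,
\]
which is again Cauchy-Schwarz.

Now define
\[
X(R):=\int VZ^\flat z_R^\flat,\qquad Y(R):=-\int DV\,\bar Z\,\bar z_R .
\]
We have $VZ=Df+r(1-a)f$, so $K\ast(VZ)=(D+m_c-1)u$ by \eqref{exponents} and \eqref{commute}. Then \eqref{hardy} and \eqref{dual} give
\begin{equation}\label{XY}
X+Y=|Du|+(m_c-2)\,u^\flat .
\end{equation}
We also have $VZ^\flat=((D+1)f)^\flat-aVv^\flat$. Using \eqref{hardy} with weight $1$, together with \eqref{dual} and \eqref{commute}, we get
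\begin{equation}\label{X}
X(R)=|Du|(R)-a\,u^\flat(R)-a\int Vv^\flat z_R^\flat\le|Du|(R).
\end{equation}

\medskip\noindent{\bf Step 4: conclusion.}
If $p\le2$, then $DV\le0$. By \eqref{hardy} and \eqref{CS},
\[
\int Vz^2\le\int\big(\zeta^2X+(2\xi\zeta-\xi^2)\,Y\big)\,d\mu .
\]
Since $\beta=m_c-1$, \eqref{XY} reads $Y+(1-\beta)u^\flat=|Du|-X$. From \eqref{second} and \eqref{X} we obtain
\[
\frac{d^2}{dt^2}\mathcal I(\rho_t)\le-\int(\zeta-\xi)^2\,\big(|Du|-X\big)\,d\mu\le0 .
\]

If $p>2$, then $DV\ge0$, so that $\int Vz^2\le\int\zeta^2X\,d\mu$. The concavity of $t\mapsto t^r$ gives $Vv^\flat\ge f^\flat$. Moreover $\int f^\flat z_R^\flat=\int fz_R=u^\flat(R)$. Thus \eqref{X} yields $X\le|Du|-2a\,u^\flat$. Since $\xi=\zeta$ and $1-\beta=2a$, the right-hand side of \eqref{second} is nonpositive.
\end{proof}

\begin{proposition}\label{prop:large-m}
If $s<2$ and $m>\max\{m_c,2-2a\}$, any two equilibria are scalings of each other.
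\end{proposition}

\begin{proof}
The scaling $\rho\mapsto c\,\rho^\lambda$ acts on the mass and on the constant in \eqref{EL} by
\begin{equation}\label{scaling}
M\mapsto c\,M,\qquad\mathcal A\mapsto c^{\,m-p'}\lambda^{N(m-m_c)}\mathcal A .
\end{equation}
So we may assume that the equilibria $\rho_0,\rho_1$ have the same mass, and that $\mathcal A=\chi/m'$ for both. Suppose that $\rho_0\ne\rho_1$.

For each $\mu$, the function $t\mapsto h_t(\mu)^\beta$ is convex. Indeed it is affine if $\beta>1$, and it is the $L^{1/\beta}(0,\mu)$ norm of an affine function of $t$ if $\beta\le1$. Since $m-1>\beta$, \eqref{height} and Proposition \ref{prop:concave} show that $\cF(\rho_t)$ is convex in $t$, and that
\begin{equation}\label{strict}
2\,\cF(\rho_{1/2})<\cF(\rho_0)+\cF(\rho_1).
\end{equation}
By \eqref{EL} and the equality of the masses, $m'\int\rho_0^{m-1}(\rho_t-\rho_0)\ge\chi\int\cK(\rho_0)(\rho_t-\rho_0)$. Both $\int\rho^m$ and $\mathcal I(\rho)$ are convex in $\rho$ in the usual sense, so
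\[
\cF(\rho_t)-\cF(\rho_0)\ge-\chi\int\big(\cK(\rho_t)-\cK(\rho_0)\big)(\rho_t-\rho_0).
\]
As $t\to0$ we have $(K\ast\rho_t)/(K\ast\rho_0)\to1$ uniformly, hence $\cK(\rho_t)\to\cK(\rho_0)$ uniformly. By \eqref{lipschitz} the right-hand side is $o(t)$. Convexity in $t$ then gives $\cF(\rho_{1/2})\ge\cF(\rho_0)$. By symmetry $\cF(\rho_{1/2})\ge\cF(\rho_1)$, which contradicts \eqref{strict}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
Let $\rho_*$ be an equilibrium which is an optimizer. If $p\le2$, then $m_c\ge2-2a$. Hence Propositions \ref{prop:large-s}, \ref{prop:small-m} and \ref{prop:large-m} cover all the cases in the statement, and every equilibrium has the form $c\,\rho_*^\lambda$. If $m\ne m_c$, by \eqref{scaling} the mass and the condition $\mathcal A=\chi/m'$ determine exactly one pair $(c,\lambda)$. If $m=m_c$, the condition $\mathcal A=\chi/m'$ determines $c$, because $m_c\ne p'$, and leaves $\lambda$ free. The resulting mass is $M_c$, since minimizers of $\cF$ are stationary states \cite[Section 5]{BM}.
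\end{proof}

\section{The intermediate regime}\label{sec:window}

In this section we assume
\[
s<2,\qquad p>2,\qquad m_c<m<2 .
\]
This range contains \eqref{window}, and also values of $m$ covered by Proposition \ref{prop:large-m}. Unless they are dilated, equilibria are normalized as in \eqref{normalized} and satisfy $\{\rho>0\}=B_1$. For a radial function $\varphi$ and $0<R<1$ we set
\[
Q(R):=\int_{B_R}\rho u,\qquad\varphi^\sharp(R):=\varphi(R)-\frac1{Q(R)}\int_{B_R}\varphi\,\rho u .
\]
We say that $\rho$ is \emph{steep} if the function $\phi$ in \eqref{logder} satisfies $\phi^\sharp\ge0$ on $(0,1)$.

\subsection{The shape of extremals}
\begin{proposition}\label{prop:steep}
If $\rho$ is an optimizer, then it is steep.
\end{proposition}

\begin{proof}
{\bf Step 1: two consequences of optimality.}
Let $F(t):=(t-1)_+^{m'}/m'$ and $G(t):=t+t^m/m$. Then $F(t)+G(F'(t))=tF'(t)$ and $\rho=F'(u)$, while $u=G'(\rho)$ in $B_1$. Let $b:=\int\rho u=\|f\|_p\|v\|_{p'}$. By \eqref{pohozaev}, $\|\rho\|_1=\vartheta b$ and $\|\rho\|_m^m=(1-\vartheta)b$. The function $(x_1,x_2)\mapsto x_1^\vartheta x_2^{(1-\vartheta)/m}$ is concave. Bounding it by its tangent plane at $(1,1)$, we find for every $g\in L^1_+\cap L^m$
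\[
\|f\|_p\,\|K\ast g\|_{p'}\le b\,\Big(\frac{\|g\|_1}{\|\rho\|_1}\Big)^{\vartheta}\Big(\frac{\|g\|_m^m}{\|\rho\|_m^m}\Big)^{\frac{1-\vartheta}m}\le b+\int G(g)-\int G(\rho)=\int G(g)+\int F(u).
\]
It follows that
\begin{equation}\label{opt3}
\int G(\hat\rho)=\int G(\rho)\ \Rightarrow\ \|K\ast\hat\rho\|_{p'}\le\|v\|_{p'},\qquad\|\hat f\|_p=\|f\|_p\ \Rightarrow\ \int F(K\ast\hat f)\le\int F(u).
\end{equation}
The second implication is obtained with $g=F'(K\ast\hat f)$, which is bounded and compactly supported for the functions $\hat f$ used below. The same implications hold with $\rho(\lambda\,\cdot)$ in place of $\rho$.

\medskip\noindent{\bf Step 2: two gauges.}
For $0<R<1$ define
\[
E_F(R):=\fint_{B_R}\frac{F(u)-F(u(R))}{\rho(R)\,u(R)},\qquad E_G(R):=\fint_{B_R}\frac{G(\rho)-G(\rho(R))}{\rho(R)\,u(R)} .
\]
Both are gauges. Integration by parts gives
\[
\frac{E_F(R)}{E_G(R)}=\frac{\int_{B_R}\rho\,|Du|}{\int_{B_R}u\,|D\rho|}=\frac{\int_{B_R}W\phi\,\rho u}{\int_{B_R}\phi\,\rho u}.
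\]
Since $W$ is strictly decreasing, so is $E_F/E_G$.

For $\lambda>1$ and $R<1/\lambda$, let $\tau:=u(\lambda R)/u(R)$ and $\theta:=\rho(\lambda R)/\rho(R)$. Both belong to $(0,1)$. The quotient $F'(\tau t)/F'(t)$ is increasing for $t\ge u(R)$, and equals $\theta$ at $t=u(R)$. The quotient $G'(\theta t)/G'(t)$ is decreasing, and equals $\tau$ at $t=\rho(R)$. Integrating in $t$, we get
\begin{equation}\label{scalar}
\fint_{B_R}\frac{F(\tau u)-F(u(\lambda R))}{\rho(\lambda R)\,u(\lambda R)}\ge E_F(R),\qquad\fint_{B_R}\frac{G(\theta\rho)-G(\rho(\lambda R))}{\rho(\lambda R)\,u(\lambda R)}\le E_G(R).
\end{equation}

\medskip\noindent{\bf Step 3: sliding $\rho$ against itself.}
Let $\Lambda$ be the set of Lemma \ref{lm:sliding} with $E_1=E_2=E_G$, and let $\lambda\in\Lambda$, $\lambda>1$. Set $\rho_1=\rho(\lambda\,\cdot)$, and let $u_1=u(\lambda\,\cdot)$, $f_1$, $v_1$ be the associated functions in \eqref{normalized}. The second inequality in \eqref{scalar} and $E_G(R)\le E_G(\lambda R)$ give
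\begin{equation}\label{Gorder}
\int_{B_R}G\Big(\frac{\rho(\lambda R)}{\rho(R)}\,\rho\Big)\le\int_{B_R}G\big(\rho(\lambda\,\cdot)\big)\qquad\mbox{for }0<R<1/\lambda,
\end{equation}
that is, $\rho_1\succeq_G\rho$.

For any $R>0$, let $\hat\rho$ be the corresponding glued density of Lemma \ref{lm:gluing}. By \eqref{opt3} we have $\|K\ast\hat\rho\|_{p'}\le\|v_1\|_{p'}$. By \eqref{outside} and \eqref{inside}, $K\ast\hat\rho\ge v_1$ in $B_R^c$ and $K\ast\hat\rho\ge(v_1(R)/v(R))\,v$ in $B_R$. Hence $v_1\succeq_{p'}v$, and so $f_1\succeq_pf$.

Next, glue $f_1$ and $f$ at a radius $R<1/\lambda$, obtaining $\hat f$ with $\|\hat f\|_p=\|f_1\|_p$. Then $K\ast\hat f\ge u_1$ in $B_R^c$ and $K\ast\hat f\ge\tau u$ in $B_R$. By \eqref{opt3},
\[
\int_{B_R}F(\tau u)\le\int_{B_R}F(u_1).
\]
The first inequality in \eqref{scalar} now gives $E_F(\lambda R)\ge E_F(R)$. As $E_G/E_F$ is strictly increasing, we get $E_G(\lambda R)/E_G(R)>1$. The limit of this quotient as $R\to0$ is $\lambda^2>1$. So $\lambda$ is an interior point of $\Lambda$.

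The set $\Lambda\cap(1,\infty)$ is thus nonempty, open and closed in $(1,\infty)$. Therefore \eqref{Gorder} holds for all $\lambda>1$. Differentiating it at $\lambda=1$ gives $\int_{B_R}\phi\,\rho u\le\phi(R)\,Q(R)$.
\end{proof}

\subsection{Nondegeneracy}
Let $\rho$ be an equilibrium. Since $q>1$, the function $t\mapsto(t-1)_+^q$ is locally Lipschitz. Iterating the Schauder estimates, we see that $\rho$ is Lipschitz in $\R^N$ and that $u,v$ are $C^1$.

Let $P(S):=\int_{B_S}fv$. We write $L^2(dQ)$ for the space of radial functions on $B_1$ that are square integrable with weight $\rho u$. Similarly, $L^2(dP)$ refers to $\R^N$ and the weight $fv$, and the operation $\sharp$ on $L^2(dP)$ is defined with this weight. Consider
\[
\mathsf T\varphi:=\frac{K\ast(\rho\varphi)}v,\qquad\mathsf T^*\psi:=\frac{K\ast(f\psi)}u,\qquad\mathsf L:=\mathsf T^*\mathsf T .
\]
By Jensen's inequality, $\mathsf T:L^2(dQ)\to L^2(dP)$ is a contraction. Its adjoint is $\mathsf T^*$, and both operators preserve constants and means.

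The computation behind \eqref{hardy} gives the classical identity (see \cite{BHS})
\begin{equation}\label{isometry}
\int_0^R\varphi^2\,dQ=\int_0^R(\varphi^\sharp)^2\,dQ+\frac1{Q(R)}\Big(\int_0^R\varphi\,dQ\Big)^2 .
\end{equation}
Thus $\sharp$ is a unitary map from the functions with zero mean onto $L^2(dQ)$, with inverse $g\mapsto g(R)-\int_R^1g\,dQ/Q$. The same holds for $P$. The next lemma is a version for two densities of the order preserving property used in \cite{Ma}.

\begin{lemma}\label{lm:positive}
There is a bounded integral operator $\mathsf B$ on $L^2(dQ)$, with a nonnegative symmetric kernel, such that $(\mathsf L\varphi)^\sharp=\mathsf B\varphi^\sharp$ for all $\varphi\in L^2(dQ)$.
\end{lemma}

\begin{proof}
Let $\varphi\in L^2(dQ)$ and $\psi\in L^2(dP)$ have zero mean. Assume that $\varphi^\sharp$ and $\psi^\sharp$ are continuous, with compact support in $(0,1)$ and $(0,\infty)$ respectively. The inversion formula reads
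\[
\rho\varphi=\int\omega_R\,\varphi^\sharp(R)\,dQ(R),\qquad f\psi=\int\tilde\omega_S\,\psi^\sharp(S)\,dP(S),
\]
where
\[
\omega_R:=\frac{\delta_R}{u(R)}-\frac{\rho\,1_{B_R}}{Q(R)},\qquad\tilde\omega_S:=\frac{\delta_S}{v(S)}-\frac{f\,1_{B_S}}{P(S)} .
\]
Hence
\[
\int(\mathsf T\varphi)^\sharp\,\psi^\sharp\,dP=\int\mathsf T\varphi\;\psi\,dP=\iint\mathsf t(R,S)\,\varphi^\sharp(R)\,\psi^\sharp(S)\,dQ\,dP,\qquad\mathsf t(R,S):=\int K\ast\tilde\omega_S\,d\omega_R .
\]
The function $K\ast\tilde\omega_S+u/P(S)$ is the potential of a nonnegative radial measure supported outside $B_S$. Since $u$ is decreasing, Lemma \ref{lm:kernel}(i) shows that $(K\ast\tilde\omega_S)/u$ is nondecreasing on $[0,S)$. For $R<S$ this gives
\[
\mathsf t(R,S)=\big((K\ast\tilde\omega_S)/u\big)^\sharp(R)\ge0 .
\]
Exchanging the roles of $(\rho,u)$ and $(f,v)$, we get the same sign for $S<R$. So the bounded operator $\mathsf S:\varphi^\sharp\mapsto(\mathsf T\varphi)^\sharp$ has the nonnegative kernel $\mathsf t$, and we take $\mathsf B=\mathsf S^*\mathsf S$.
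\end{proof}

\begin{proposition}\label{prop:nondeg}
Let $\rho$ be steep. Then $\phi^\sharp>0$ on $(0,1)$. If $\varphi\in L^2(dQ)$ and $W\varphi-r\,\mathsf L\varphi$ is constant, then $\varphi$ is a multiple of $\phi$.
\end{proposition}

\begin{proof}
Since $q>1$ and $u-1\ge c\,(1-|x|)$ in $B_1$, we have $1/W\in L^2(dQ)$, and so $\phi\in L^2(dQ)$. Two applications of \eqref{commute} give
\begin{equation}\label{dilationmode}
W\phi=\eta=r\,\mathsf L\phi-ap' .
\end{equation}
As $\phi>0$ and $W$ is strictly decreasing, Lemma \ref{lm:positive} yields
\begin{equation}\label{super}
W\phi^\sharp>(W\phi)^\sharp=r\,\mathsf B\phi^\sharp\ge0\qquad\mbox{on }(0,1).
\end{equation}
This proves the first claim.

By \eqref{dilationmode}, we may subtract a multiple of $\phi$ from $\varphi$ and assume $\int\varphi\,dQ=0$. Then
\[
\int W(\varphi^\sharp)^2\,dQ\le\int W\varphi^2\,dQ=r\int\varphi\,\mathsf L\varphi\,dQ=r\int\varphi^\sharp\,\mathsf B\varphi^\sharp\,dQ\le\int\frac{r\,\mathsf B\phi^\sharp}{\phi^\sharp}\,(\varphi^\sharp)^2\,dQ .
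\]
The first inequality follows from \eqref{isometry}, because $W$ is nonnegative and decreasing. The last one is the Schur test with the positive function $\phi^\sharp$. By \eqref{super} we must have $\varphi^\sharp=0$, and so $\varphi=0$.
\end{proof}

\subsection{Continuation in the diffusion exponent}
Let $\mathcal X$ be the space of continuous radial functions on $\overline{B_1}$. For $u\in\mathcal X$ with $\max u>1$ and $m\in(m_c,2)$, define
\[
\mathcal N(u,m):=u-\frac{\cK(\rho)}{\cK(\rho)(1)}\in\mathcal X,\qquad\mbox{where }\ \rho:=(u-1)_+^q\,1_{B_1}.
\]
By Lemma \ref{lm:decreasing}, our equilibria correspond exactly to the zeros of $\mathcal N$ with $u$ nonincreasing.

We have $q>1$, and $|K\ast g|\le C\|g\|_\infty\,K\ast\rho$ for $g$ supported in $\overline{B_1}$. So $\mathcal N$ is continuous and has a continuous derivative $\partial_u\mathcal N$, which is the identity minus a compact operator.

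At any zero of $\mathcal N$ we have $u(1)=1$, so $\rho$ is continuous in $\R^N$. The Schauder estimates then bound $u$ in $C^{1,\alpha}(\overline{B_1})$ for some $\alpha>0$. The bound is locally uniform in $m$, and depends only on an upper bound for $\|u\|_\infty$ and a lower bound for $\|\rho\|_1$. They also bound higher derivatives in the interior of any ball where $u-1$ is bounded below by a positive constant.

\begin{lemma}[A priori bounds]\label{lm:apriori}
For $m$ in a compact subset of $(m_c,2)$, all equilibria satisfy
\[
1+c\,(1-|x|^2)\le u(x)\le C\qquad\mbox{in }B_1,
\]
with uniform constants $c,C>0$.
\end{lemma}

\begin{proof}
Let $g=\rho/\|\rho\|_1$, so that $u=\cK(g)/\cK(g)(1)$. Since $g$ is supported in $\overline{B_1}$, \eqref{massbound} gives
\[
c\,(1+|x|)^{s-N}\le K\ast g\le C\,|x|^{s-N}.
\]
As $s<r(N-s)<N$, we deduce $c\le\cK(g)(1)\le C$. The same bounds show that $(K\ast g)^r$ decreases by at least a fixed amount between the radii $1$ and $L$, for a fixed $L$. By \eqref{hopf}, $-u'(R)\ge cR$ on $[0,1]$. This is the lower bound, and it implies $\|\rho\|_1\ge c$.

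Let $\varepsilon=g(0)^{-1/N}$. Splitting the convolution at distance $\varepsilon$ gives $K\ast g\le C\varepsilon^{s-N}$. Thus $K\ast g\le C\max\{\varepsilon,|x|\}^{s-N}$, and by \eqref{exponents}
\[
u(0)\le C\varepsilon^{s-r(N-s)}=C\,g(0)^{m_c-1}\le C\,u(0)^{\frac{m_c-1}{m-1}} .
\]
The last exponent is smaller than $1$, so $u(0)\le C$.
\end{proof}

\begin{proposition}\label{prop:continuation}
For every $m\in(m_c,2)$ there is exactly one steep equilibrium.
\end{proposition}

\begin{proof}
Let $\Sigma\subset\mathcal X\times(m_c,2)$ be the set of pairs $(u,m)$ given by steep equilibria.

\medskip\noindent{\bf Step 1: the projection $\Sigma\to(m_c,2)$ is proper.}
By Lemma \ref{lm:apriori} and the Schauder bounds, a sequence in $\Sigma$ with $m_n\to m\in(m_c,2)$ has a subsequence converging in $C^1(\overline{B_1})$. The limit is a nonincreasing zero of $\mathcal N$, and the inequality $\phi^\sharp\ge0$ passes to the limit.

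\medskip\noindent{\bf Step 2: $\Sigma$ is open in the zero set of $\mathcal N$.}
Let $(u_n,m_n)$ be zeros converging to $(u,m)\in\Sigma$. By the Schauder bounds, $u_n\to u$ in $C^1(\overline{B_1})$ and in $C^2(\overline{B_{1/2}})$. Hence $u_n'(R)/R\to u'(R)/R$ uniformly on $(0,1]$. In particular $u_n$ is decreasing for large $n$, and it defines an equilibrium. It also follows that the functions
\[
\frac{W_n\phi_n^\sharp}{R^2}=\frac{\eta_n}{R^2}-\frac{W_n}{R^2\,Q_n(R)}\int_{B_R}u_n\,|D\rho_n|
\]
converge uniformly to $W\phi^\sharp/R^2$, which extends continuously to $[0,1]$. This limit is positive on $(0,1)$ by Proposition \ref{prop:nondeg}. At $R=1$ it equals $\eta(1)>0$, and at $R=0$ it equals $\frac2{N+2}\lim_{R\to0}\eta(R)/R^2>0$. So $(u_n,m_n)\in\Sigma$ for large $n$.

\medskip\noindent{\bf Step 3: $\partial_u\mathcal N$ is invertible on $\Sigma$.}
Let $w$ belong to the kernel. Then $w(1)=0$, and for some constant $c$
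\[
w=r\,K\ast\Big(\frac fv\,K\ast(\rho\varphi)\Big)+c\,u\quad\mbox{in }B_1,\qquad\mbox{where }\ \varphi:=\frac{w}{uW}\in L^2(dQ).
\]
Dividing by $u$, we get $W\varphi-r\,\mathsf L\varphi=c$. By Proposition \ref{prop:nondeg}, $w$ is a multiple of $Du$. Since $Du(1)\ne0$, we have $w=0$. The Fredholm alternative gives invertibility.

\medskip
By Steps 2 and 3 and the implicit function theorem, the projection $\Sigma\to(m_c,2)$ is a local homeomorphism. It is proper, so its fibers are finite and have constant cardinality. For $2-2a<m<2$ this cardinality is $1$, by Propositions \ref{prop:large-m} and \ref{prop:steep}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
By \cite[Theorem 2.1]{BM}, optimizers exist and are translates of equilibria. Outside the range \eqref{window}, these equilibria are scalings of each other by Propositions \ref{prop:large-s}, \ref{prop:small-m} and \ref{prop:large-m}. In the range \eqref{window}, scale two of them so that they are normalized and their positivity set is $B_1$. They are steep by Proposition \ref{prop:steep}, so they coincide by Proposition \ref{prop:continuation}. This proves the first assertion.

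It follows that the optimizers in $\mathcal Y_M$ are the mass invariant dilations of a single density. The statements on $\cF$ now follow from the facts recalled before Theorem \ref{main1}.
\end{proof}

\end{document}
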